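\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Topologically mixing IETs from odd permutations]{Topologically mixing interval exchange transformations from odd permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chaika's theorem that some exchange of four intervals is topologically mixing. The proof perturbs odd permutations of a prime number of cells and uses no renormalization.
\end{abstract}
\maketitle

\section{Introduction}

Chaika \cite{C} answered a question of Boshernitzan by constructing a topologically mixing interval exchange transformation (IET). This paper gives a simpler proof that such maps exist. We state the result and compare it with earlier work in this section. Section 2 describes the family of IETs we use and its periodic members. Section 3 perturbs these to obtain topological mixing.

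\begin{defn}
Let $\Delta_3$ be the set of vectors $L=(l_1,l_2,l_3,l_4)$ with positive entries that sum to $1$. Cut $[0,1)$ into consecutive intervals $I_1,\dots,I_4$ of these lengths, each closed on the left and open on the right. A \emph{4-IET} is a bijection of $[0,1)$ that rearranges them by translations. We write $T_L$ for the 4-IET with permutation $(4213)$, which puts them in the order $I_4,I_2,I_1,I_3$.
\end{defn}

\begin{defn}
An IET $T$ is \emph{topologically mixing} if, whenever $U$ and $V$ are open and nonempty, $T^n(U)$ meets $V$ for all sufficiently large $n$.
\end{defn}

\begin{thm}\label{main}
The map $T_L$ is topologically mixing for a residual set of $L\in\Delta_3$. In particular, topologically mixing 4-IETs exist.
\end{thm}

The idea is as follows. We start with a periodic IET that has just two periods, which are coprime, and add a slow drift. Every orbit then follows periodic orbits for long stretches. The two sides of a suitable discontinuity share their past, but their futures begin by following different periods. Whichever period was being followed $n$ steps ago, one of the two futures follows the other one. The Chinese remainder theorem then gives a visit to $U$ and a visit to $V$ exactly $n$ steps apart.

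\begin{rem}
The closest earlier work is by Chaika and Fickenscher \cite{CF}. They proved that topological mixing is residual in every non-degenerate Rauzy class on at least four letters, so only the proof of Theorem \ref{main} is new. Playing two coprime periods against each other is an idea from \cite{C}. The Baire category scheme and the use of one past with two futures come from \cite{CF}.

Both papers create the periodic stretches by induction on subintervals, following Keane's non-uniquely ergodic examples. They make return times coprime with Dirichlet's theorem on primes in arithmetic progressions, and they treat several ranges of times separately. Here the sign of a permutation gives the coprimality, one perturbation gives the stretches, and all large times are treated alike. No induced maps, towers or matrices appear. The only result on IETs that we quote is Keane's minimality theorem \cite{K}.
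\end{rem}

\begin{rem}
Every nonempty cylinder set of the natural coding of an IET contains an interval. So, as in \cite{C}, these maps are also topologically mixing as symbolic systems.
\end{rem}

\section{The $(4213)$ family}

We regard $[0,1)$ as the circle $\R/\Z$, and take all limits there. Put $d_0=0$, $d_1=l_1$ and $d_2=l_1+l_2$, with indices read modulo $3$. The map $T=T_L$ swaps $I_1$ with $I_2$ and then rotates by $l_4$:
\begin{equation}\label{T}
Tx=x+\begin{cases}
l_4+l_2, & 0\le x<d_1,\\
l_4-l_1, & d_1\le x<d_2,\\
l_4, & d_2\le x<1
\end{cases}\qquad\pmod 1.
\end{equation}
We call the three numbers added here the \emph{shifts} of $T$. The map $T$ is continuous away from the points $d_j$, and $T^{-1}$ is continuous away from their images. From \eqref{T},
\begin{equation}\label{limits}
Td_0=l_4+l_2,\quad Td_1=l_4,\quad Td_2=l_4+l_1+l_2,\qquad \lim_{y\uparrow d_j}Ty=Td_{j+1}.
\end{equation}

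Call $L$ \emph{irrational} if its entries are linearly independent over $\mathbb{Q}$. This excludes countably many hyperplanes, so irrational vectors are residual in $\Delta_3$. We need two facts about them.
\begin{enumerate}
\item[(A)] A sum of $k\ge1$ shifts is never in $\Z+\Z l_1+\Z l_2$. Indeed, it lies in $kl_4+\Z l_1+\Z l_2$, and $1,l_1,l_2,l_4$ are independent. In particular $T^kd_i\ne d_j$ for all $i,j$ and all $k\ge1$.
\item[(B)] Every forward orbit of $T$ is dense. Keane's theorem (\cite{K}; see also \cite[Sections 3 and 4]{V}) says this for any IET with rationally independent lengths and irreducible permutation. Irreducible means that no proper initial segment $\{1,\dots,k\}$ is preserved, as is the case for $(4213)$.
\end{enumerate}

The first lemma joins the past of $d_j$ to either of two futures.

\begin{lem}\label{fork}
Let $L$ be irrational, let $U,V$ be open, and let $1\le k<n$. Suppose that $T^{k-n}d_j\in U$ and $T^kd_i\in V$, where $i\in\{j,j+1\}$. Then $T^n(U)$ meets $V$.
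\end{lem}
\begin{proof}
This is clear if $i=j$. If $i=j+1$, let $y\uparrow d_j$. By (A), the backward orbit of $d_j$ avoids the discontinuities of $T^{-1}$, and the forward orbit of $Td_{j+1}$ avoids those of $T$. So $T^{k-n}y\to T^{k-n}d_j$ and, by \eqref{limits}, $T^ky\to T^kd_{j+1}$. Eventually $T^{k-n}y\in U$ and $T^ky\in V$.
\end{proof}

\begin{lem}\label{dense}
Let $L_m\to L$ in $\Delta_3$ with $L$ irrational, and let $U$ be open and nonempty. For all large $m$, every forward orbit of $T_{L_m}$ meets $U$.
\end{lem}
\begin{proof}
Otherwise, for infinitely many $m$ the forward $T_{L_m}$-orbit of some point $x_m$ misses $U$. Along a diagonal subsequence, $T_{L_m}^kx_m$ converges for each $k\ge0$ to a point $y_k\notin U$. Each $y_{k+1}-y_k$ is a shift of $T_L$ modulo $1$, so the $y_k$ are distinct by (A). For large $k$, then, $y_k\notin\{d_0,d_1,d_2\}$, and so $y_{k+1}=T_Ly_k$. This gives a forward orbit of $T_L$ that misses $U$, contrary to (B).
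\end{proof}

We turn to periodic IETs. Let $a=(a_1,a_2,a_3,a_4)$ be a vector of positive integers with sum $N$, and put $c_0=0$, $c_1=a_1$, $c_2=a_1+a_2$. Identify $i\in\Z/N\Z$ with the \emph{cell} $[\frac iN,\frac{i+1}N)$. Then $T_{a/N}$ moves the cells by the permutation
\begin{equation}\label{sigma}
\sigma(i)=i+\begin{cases}
a_4+a_2, & 0\le i<c_1,\\
a_4-a_1, & c_1\le i<c_2,\\
a_4, & c_2\le i<N
\end{cases}\qquad\pmod N.
\end{equation}
Let $p_j$ be the length of the cycle of $\sigma$ through $c_j$, again with indices modulo $3$.

\begin{lem}\label{cycles}
Suppose that $N$ is an odd prime and that $a_1,a_2$ are odd. Then there is an index $j$ such that $p_j$ and $p_{j+1}$ are coprime and every cycle of $\sigma$ has length $p_j$ or $p_{j+1}$.
\end{lem}
\begin{proof}
Let $\tau$ be the 3-cycle $c_0\mapsto c_1\mapsto c_2\mapsto c_0$. As in \eqref{limits}, formula \eqref{sigma} gives
\begin{equation}\label{conj}
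\sigma(i-1)+1=\sigma(\tau(i))\qquad\text{for all }i.
\end{equation}
So if a cycle of $\sigma$ contains no $c_j$, its translate by $-1$ is also a cycle. Translating until we reach some $c_j$ shows that every cycle has length $p_0$, $p_1$ or $p_2$.

If $c_0,c_1,c_2$ lay in three different cycles of $\sigma$, these would merge into one cycle of $\sigma\tau$, and the other cycles would be unchanged. This is impossible, since $\sigma\tau$ is conjugate to $\sigma$ by \eqref{conj}. Hence $\{p_0,p_1,p_2\}=\{p_j,p_{j+1}\}$ for some $j$.

The cycle lengths sum to $N$, so $\gcd(p_j,p_{j+1})$ is $1$ or $N$. In the second case $\sigma$ would be an $N$-cycle, and therefore even. But $\sigma$ is odd: the swap has $a_1a_2$ inversions, and the rotation is a power of an $N$-cycle.
\end{proof}

\begin{rem}
Apart from the parity step, Lemma \ref{cycles} is a permutation version of known facts. A square-tiled surface of genus two with one cone point has at most two horizontal cylinders \cite{Z}. If it has two, and the number of squares is prime, then their circumferences are coprime \cite{HL}.
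\end{rem}

\section{A generic $(4213)$ IET is topologically mixing}

Fix nonempty open intervals $U,V\subset(0,1)$. Call $L\in\Delta_3$ \emph{good} for $U,V$ if there are $a$, $N$, $\sigma$ as above and $\eps>0$ that satisfy the following conditions.
\begin{enumerate}
\item[(i)] $N$ is an odd prime, and $a_1,a_2$ are odd.
\item[(ii)] Each cycle of $\sigma$ has a cell contained in $U$ and a cell contained in $V$.
\item[(iii)] The errors $e_i=Nl_i-a_i$ satisfy $|e_1|+|e_2|<\eps$ and $2\eps<e_4<3\eps$.
\item[(iv)] $4(K+1)\eps\le1$, where $K=6N^2$.
\end{enumerate}

\begin{lem}\label{good}
The good vectors form an open dense subset of $\Delta_3$.
\end{lem}
\begin{proof}
Only (iii) involves $L$, and it is an open condition. For density it suffices to approximate an irrational vector $L$. For each large prime $N$ choose $a$ with sum $N$ and with $a_1,a_2$ odd, in such a way that $a/N\to L$. By Lemma \ref{dense}, for large $N$ every orbit of $T_{a/N}$ meets the open middle thirds of $U$ and of $V$. Once the cells are shorter than these thirds, (ii) follows. Letting $\eps\to0$ in (iii) then shows that $a/N$ is a limit of good vectors. Hence so is $L$.
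\end{proof}

Now let $L$ be good and $T=T_L$. The \emph{position} of a point $x$ is the fractional part of $Nx$. Call $x$ \emph{safe} if its position lies in $[\eps,1-4\eps]$.

\begin{lem}\label{drift}
The orbits of $T$ follow $\sigma$ in the following sense.
\begin{enumerate}
\item[(a)] If $x$ is safe and lies in cell $i$, then $Tx$ lies in cell $\sigma(i)$.
\item[(b)] For each $j$ and $1\le k\le K$, the point $T^kd_j$ lies in cell $\sigma^k(c_j)$.
\item[(c)] For each $x$ there is a block $B\subset\{1,\dots,K\}$ of $N^2$ consecutive integers such that $T^kx$ is safe for all $k\in B$.
\end{enumerate}
\end{lem}
\begin{proof}
Multiplied by $N$, the shifts in \eqref{T} exceed those in \eqref{sigma} by $e_4+e_2$, $e_4-e_1$ and $e_4$. By (iii), each application of $T$ therefore advances the position, modulo $1$, by an amount in $(\eps,4\eps)$.

(a) We have $|Nd_j-c_j|<\eps$ for each $j$, while $Nx$ is at distance at least $\eps$ from $\Z$. So $x$ falls in the same case of \eqref{T} as $i$ does in \eqref{sigma}. The advance leaves the position below $1$, so $Tx$ is in cell $\sigma(i)$.

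(b) By \eqref{limits}, $Td_j$ lies in cell $\sigma(c_j)$ at position $e_4+e_2$, $e_4$ or $e_4+e_1+e_2$, since each of these numbers is in $(\eps,4\eps)$. By (iv), all positions in $(\eps,4K\eps)$ are safe. Applying (a) repeatedly, we find that for $k\le K$ the point $T^kd_j$ lies in cell $\sigma^k(c_j)$ at a position in $(\eps,4k\eps)$.

(c) The unsafe positions form an open arc of length $5\eps$ in $\R/\Z$. From $Tx$ to $T^Kx$ the position advances by less than $4(K-1)\eps<1-5\eps$, so it cannot leave this arc and come back. Each advance exceeds $\eps$, so at most five of these $K$ points are unsafe. Split $\{1,\dots,K\}$ into six blocks of length $N^2$ and take one with no unsafe time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L$ be irrational and good for $U,V$, and let $n>K$. We show that $T^n(U)$ meets $V$. Take $j$ from Lemma \ref{cycles}, and take $B$ from Lemma \ref{drift}(c) with $x=T^{-n}d_j$. By Lemma \ref{drift}(a), as $k$ runs through $B$ the cell of $T^{k-n}d_j$ moves along a single cycle of $\sigma$. The length $r$ of this cycle is $p_j$ or $p_{j+1}$, so we can choose $i\in\{j,j+1\}$ with $p_i$ coprime to $r$. By (ii) and Lemma \ref{drift}(b),
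\begin{align*}
T^{k-n}d_j\in U&\quad\text{for all $k\in B$ in some residue class modulo $r$,}\\
T^kd_i\in V&\quad\text{for all $k\in B$ in some residue class modulo $p_i$.}
\end{align*}
Since $rp_i\le N^2=|B|$, the Chinese remainder theorem gives a $k\in B$ in both classes. By Lemma \ref{fork}, $T^n(U)$ meets $V$.

By Lemma \ref{good}, a residual set of $L\in\Delta_3$ are irrational and good for every pair $U,V$ with rational endpoints. This set is nonempty by Baire's theorem. Every nonempty open set contains an open interval with rational endpoints, so $T_L$ is topologically mixing for each such $L$.
\end{proof}

\end{document}
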